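\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prob}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\arc}[1]{\widehat{#1}}

\begin{document}

\title{Nonexistence of shock-free supersonic patches in Guderley Mach reflection for two-dimensional potential flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guderley's theory of weak shock reflection places a centered wave and a supersonic patch behind the triple point. We prove that no piecewise smooth shock-free flow with a nondegenerate sonic curve can close this patch. The result holds for steady and self-similar potential flow, and for the steady and self-similar transonic small disturbance equations. The velocity gradient and the curvature of the Mach stem may be unbounded at the triple point. A partial hodograph transformation fixes the Mach stem and gives the change of type a definite sign. Weighted estimates of all derivatives then show that the flow would be real analytic across the last ray of the centered wave, which a characteristic decomposition rules out. Consequently a sequence of supersonic patches cannot end with a regular shock-free one.
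\end{abstract}

\begin{quote}
{\bf Keywords:} Guderley Mach reflection, von Neumann paradox, sonic curve, partial hodograph transformation, weighted estimates, analyticity.

{\bf AMS subject classification:} 35L65, 35M10, 35B65, 76H05, 76L05.
\end{quote}

\section{Introduction}\label{S1}

In 1947 Guderley proposed the following picture for the Mach reflection of a weak shock, in the range where von Neumann's three-shock theory has no solution \cite{vN,Gud}. {\em A centered expansion wave is attached to the triple point $T$, in addition to the three shocks. It lies in a small supersonic patch, which is closed by a sonic curve meeting the Mach stem at a point $S$.} See Figure 1.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[very thick] (-2.6,1.5) node[left]{\footnotesize incident shock} -- (0,0);
\draw[very thick] (-0.7,2.1) node[above]{\footnotesize reflected shock} -- (0,0);
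\draw[very thick] (0,0) .. controls (1,-0.45) and (1.9,-0.9) .. (2.6,-1.5) -- (3.1,-2.0) node[right]{\footnotesize Mach stem $\Sigma$};
\draw[dashed] (0,0) .. controls (0.1,1.0) and (0.7,1.45) .. (1.4,1.2) .. controls (2.0,0.95) and (2.3,-0.5) .. (2.6,-1.5);
\draw[thick] (0,0) .. controls (0.8,0.4) and (1.4,0.8) .. (1.4,1.2);
\draw (0,0) .. controls (0.5,0.45) and (0.9,0.9) .. (0.9,1.26);
\draw (0,0) .. controls (0.25,0.4) and (0.475,0.8) .. (0.475,1.07);
\node[below left] at (0,0) {$T$};
\node[above] at (1.45,1.2) {$P$};
\node[below left] at (2.6,-1.5) {$S$};
\node at (1.5,0) {$\Delta$};
\node at (3.4,0.5) {\footnotesize subsonic};
\draw[->] (-2.4,-0.9) -- (-1.0,-0.9) node[midway,below]{\footnotesize uniform flow};
\end{tikzpicture}
\caption{\footnotesize Guderley's configuration. The dashed curve is sonic.}
\end{figure}

The patch was found numerically half a century later \cite{VK,HB}. Whether it can be free of shocks has remained open. For the unsteady transonic small disturbance equation, Tesdall and Hunter \cite{TH} observed that the patch ends in a shock. This shock creates a second triple point with its own centered wave and patch, and so on, and they asked whether the sequence is infinite. Such sequences were also computed for the steady transonic small disturbance equation \cite{HT} and for the Euler equations \cite{TSK}, and there is experimental evidence for them \cite{SA}; see \cite{Hew} for recent work. Other studies support a single patch with a smooth return to subsonic flow, see \cite{VEB} and the discussion in \cite{TSP}. Tesdall, Sanders and Popivanov \cite{TSP} refined one such computation and suggested that the single patch is an effect of insufficient resolution. Hunter \cite{Hun}, building on the thesis of Chong \cite{Chong}, asked directly whether the flow behind a weak Mach reflection can be shock-free.

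Rigorous theories are available for regular reflection \cite{CF} and for the stability of three-shock configurations \cite{ChenS,CDY}. For Guderley's configuration, Lai and Sheng \cite{LS} constructed the centered wave together with its sonic boundary. Solutions on the supersonic side of a given sonic curve were obtained by Zhang and Zheng \cite{ZZ} and by Hu and Li \cite{HL}, and the geometry of sonic curves in self-similar flow was studied in \cite{CFGX}. These works do not treat the point $S$ where the patch has to close. The closest nonexistence theorem known to us is that of Morawetz \cite{Mor}, by which a shock-free transonic flow past a profile is destroyed by a perturbation of the profile. It shows that such flows are exceptional, but it does not exclude them. Moreover, in the present problem the boundary is a free shock, and there is no profile to perturb.

This paper treats the equations of potential flow
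\begin{align}\label{1.1}
\operatorname{div}(\rho\nabla\vp)+2\sigma\rho=0,\qquad \frac12|\nabla\vp|^2+\sigma\vp+\frac{\rho^{\gamma-1}}{\gamma-1}=B,
\end{align}
where $\bx=(x,y)$, $\rho>0$ is the density, and $\gamma>1$ and $B$ are constants. The flow is steady for $\sigma=0$. It is self-similar for $\sigma=1$, and then $\vp$ is the pseudo-potential; we omit the prefix ``pseudo''. Put $q=|\nabla\vp|$, $c^2=\rho^{\gamma-1}$ and $M=q/c$. The equation is hyperbolic for $M>1$ and elliptic for $M<1$. The state ahead of the Mach stem $\Sigma$ is a uniform solution of \eqref{1.1}, with constant density $\rho_0$ and potential $\vp_0=-\frac\sigma2|\bx|^2+\bu_0\cdot\bx+\text{const}$. Let $\nu$ be the downstream unit normal of $\Sigma$, and $\tau$ the unit tangent pointing away from $T$. The jump and admissibility conditions on $\Sigma$ are
\begin{align}\label{1.2}
\vp=\vp_0,\qquad \rho\vp_\nu=\rho_0\vp_{0\nu},\qquad 0<\vp_\nu<\min\{\vp_{0\nu},c\}.
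\end{align}

Only the part of the patch behind the centered wave will matter. Let $\Sigma$ be smooth away from $T$ and continue beyond $S$. Let $\Delta$ be a closed Jordan region on its downstream side, bounded by three arcs $\arc{TS}\subset\Sigma$, $\arc{TP}$ and $\arc{PS}$. Let $\mathcal O$ be a neighborhood of $\Delta\setminus\{T\}$, one-sided along $\Sigma$. We write $\pa^\perp$ for the derivative normal to the flow.

\begin{defn}\label{def1}
A solution $\vp$ of \eqref{1.1} forms a regular shock-free patch if the following hold.

\noindent{\rm (A1)} The arc $\arc{TP}$ is a characteristic, $M=1$ on $\arc{PS}$, and $M>1$ in the rest of $\Delta\setminus\{T\}$. The potential is continuous on $\Delta$ and increases strictly along the three arcs, from $T$ to $P$, from $P$ to $S$ and from $T$ to $S$.

\noindent{\rm (A2)} Conditions \eqref{1.2} hold on $\Sigma\cap\mathcal O$, $0<\vp_\tau\le c$ on $\arc{TS}\setminus\{T\}$, and $\vp<\vp_0$ in $\Delta\setminus\Sigma$.

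\noindent{\rm (A3)} $\vp\in C^1(\mathcal O)\cap C^\infty(\mathcal O\setminus\arc{TP})$, and each derivative of $\vp$ is bounded on compact subsets of $\mathcal O$. The sonic curve is nondegenerate: $|\pa^\perp M|$ has a positive lower bound on $\arc{PS}\setminus\{P\}$, and $\pa_\tau M\neq0$ at $S$.

\noindent{\rm (A4)} The arc $\arc{TP}$ is the last ray of a centered wave, in the following sense. Call $C^+$ the family of $\arc{TP}$ and $C^-$ the other family. An initial piece of $\arc{TP}$ is one side of a sector with vertex $T$, lying outside $\Delta$, in which the flow is smooth and supersonic. The $C^+$ characteristics of this sector issue from $T$, and its $C^-$ arcs join its two sides and shrink to $T$ at the vertex. No $C^+$ characteristic in the interior of $\Delta$ issues from $T$. Along $\arc{TP}$ the velocity has bounded variation and a supersonic limit at $T$. The arcs $\arc{TP}$ and $\arc{TS}$ have distinct tangent half-lines at $T$.
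\end{defn}

Thus a weak discontinuity is allowed on the last ray, and no bound on the velocity gradient or on the curvature of $\Sigma$ is imposed at $T$. The inequality $\vp_\tau\le c$ is mild for weak reflection, where the flow is nearly normal to the stem. We consider the following problem.

\begin{prob}\label{p1}
Is there a regular shock-free patch, for some upstream state, some Mach stem and some surrounding subsonic flow?
\end{prob}

The answer is given by our main theorem.

\begin{thm}\label{thm1}
Let $\gamma>1$ and $\sigma\in\{0,1\}$. No solution of \eqref{1.1} satisfies {\rm (A1)--(A4)}.
\end{thm}

The same result holds for the transonic small disturbance equations of \cite{TH,HT,Hun}, see Theorem \ref{thmA}. There is no smallness or genericity assumption.

\begin{rem}
Theorem \ref{thm1} uses nothing about the incident and reflected shocks, so it applies at every triple point of a sequence. Behind each centered wave there must be a further shock, a further singularity, or some other failure of Definition \ref{def1}. We do not construct an infinite sequence of patches. We also do not exclude continuous flows that have a degenerate sonic curve or unbounded derivatives away from $T$, and we do not treat the full Euler equations, where vorticity and a slip line are present.
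\end{rem}

Our use of the Mach number as a local coordinate in Lemma \ref{lem3.1} follows the idea of Hu and Li \cite{HL} and of Zhang and Zheng \cite{ZZ}. They take quantities of the flow as independent variables, one of them measuring the distance to the sonic state. The equations need not become linear, but the degeneracy takes an explicit form that can be handled with weighted norms. Two new difficulties arise here. First, no data are given on the sonic curve. Characteristics are reflected infinitely often between two free curves before they reach $S$, and each reflection at the sonic curve involves the subsonic flow. We use the coordinates $(\vp,M)$ near the sonic curve to find a direction that is tangent to the stem and crosses the sonic curve with a fixed sign. We then build a partial hodograph transformation in which this direction is $\pa_t$, with $t=-\vp$. Each differentiation in $t$ adds a positive term to the energy identity, exactly where the equation degenerates. Second, without a gradient bound at $T$ we cannot argue that some derivative must jump across the last ray. We therefore estimate all derivatives at once and prove that the flow is {\em analytic} there. A centered wave turns out to have no analytic edge.

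Several ingredients have a history. The positive term produced by differentiation appears in Kuz'min's theory of accelerating flows \cite{Kuz}. Flattening a free boundary by a difference of potentials follows \cite{KN,CF}. Weighted inductions for analyticity are used in \cite{AM,Kato} for hyperbolic and elliptic equations. Rigidity by analytic continuation was among the early arguments against shock-free flow past a profile, see \cite{Bers}.

The paper is arranged as follows. Section \ref{S2} gives the characteristic decomposition and removes weak discontinuities from the last ray. Section \ref{S3} reformulates the problem in a partial hodograph plane, and Section \ref{S4} proves the analyticity theorem there. Section \ref{S5} returns to the physical plane and proves Theorem \ref{thm1}. The appendix treats the transonic small disturbance equations.

\section{Basic characteristic decomposition and the last ray}\label{S2}

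\subsection{Potential flow in characteristic coordinates}

Let $\psi=\vp+\frac\sigma2|\bx|^2$ and $\bu=\nabla\psi$. For smooth solutions, \eqref{1.1} reads
\begin{align}\label{2.1}
\sum_{i,j}\fa^{ij}\psi_{x_ix_j}=0,\qquad \fa(\xi,\eta)=\sum_{i,j}\fa^{ij}\xi_i\eta_j=c^2\,\xi\cdot\eta-(\nabla\vp\cdot\xi)(\nabla\vp\cdot\eta).
\end{align}
In the supersonic region let $\theta$ be the angle of $\nabla\vp$ and $\omega=\arcsin(1/M)$ the Mach angle. The characteristic directions are $\be_\pm=(\cos(\theta\pm\omega),\sin(\theta\pm\omega))$. After a reflection of the plane we may assume that $\arc{TP}$ is tangent to $\be_+$. Since $\fa(\xi,\xi)=-q^2(\be_+\cdot\xi)(\be_-\cdot\xi)$, equation \eqref{2.1} says that $\be_\mp\cdot(\be_\pm\cdot\nabla)\bu=0$.

We call $z=(\bx,\psi,\bu)\in\mathbb R^5$ the state. The vectors $\be_\pm$ are independent, and they are analytic functions of a supersonic state. Let $(a,s)$ be coordinates such that $a$ is constant on the $C^+$ characteristics and $s$ is constant on the $C^-$ characteristics. Then
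\begin{align}\label{2.2}
\be_+^\perp\cdot\bx_s=0,\quad \be_-\cdot\bu_s=0,\quad \psi_s=\bu\cdot\bx_s,\qquad \be_-^\perp\cdot\bx_a=0,\quad \be_+\cdot\bu_a=0.
\end{align}
Following Lewy \cite{Lewy}, differentiate the first three equations in $a$ and the last two in $s$, and solve for $z_{as}$. This gives the decomposition
\begin{align}\label{2.3}
z_{as}=\mathcal B(z)[z_a,z_s],
\end{align}
where $\mathcal B(z)$ is bilinear and analytic in $z$. The $\bx$-component of \eqref{2.3} is determined by
\[
\be_+^\perp\cdot\bx_{as}=-(\pa_a\be_+^\perp)\cdot\bx_s,\qquad \be_-^\perp\cdot\bx_{as}=-(\pa_s\be_-^\perp)\cdot\bx_a.
\]
Hence every solution of \eqref{2.3} with values in a compact set of supersonic states satisfies
\begin{align}\label{2.4}
|\bx_{as}|\le C\big(|z_a||\bx_s|+|z_s||\bx_a|\big).
\end{align}

\subsection{Smoothness across the last ray and the analyticity theorem}

The next lemma rests on the classical amplification of a weak discontinuity at a sonic curve, see \cite[\S121]{LL}.

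\begin{lem}\label{lem2.1}
If {\rm (A1)} and {\rm (A3)} hold, then $\vp\in C^\infty(\mathcal O)$.
\end{lem}

\begin{proof}
By (A3), all derivatives of $\vp$ have one-sided limits on the open arc $\arc{TP}$ and limits at $P$. Suppose that some derivative jumps across the arc, and let $j\ge2$ be the least order of such a derivative. Near a given point of $\arc{TP}\setminus\{T\}$ take the $x$-axis along the flow, and write the equation as
\[
\vp_{yy}+2A_1\vp_{xy}+A_2\vp_{xx}=A_3,
\]
with $A_i$ smooth in $(\bx,\vp,\nabla\vp)$. The arc is a graph $x=X(y)$, and $\vartheta=X'-A_1$ satisfies
\[
\vartheta^2=A_1^2-A_2=\frac{c^2(q^2-c^2)}{(c^2-\vp_y^2)^2}.
\]
Every jump of order $j$ is a bounded multiple of $I(y)=[\pa_x^j\vp]$. Apply $\pa_x^{j-1}$ to the equation and take jumps. In the variables $(x-X(y),y)$ the second derivative across the characteristic drops out, and we obtain $2\vartheta I'+X''I=O(1)I$. Since $X''-\vartheta'$ is bounded, this gives
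\begin{align}\label{2.5}
\big(|\vartheta|^{1/2}I\big)'=O\big(|\vartheta|^{-1}\big)\,|\vartheta|^{1/2}I .
\end{align}
In particular the jump vanishes nowhere on the open arc. At $P$ the arc is normal to the flow and $\pa^\perp M\ne0$, so $\vartheta^2$ is comparable to $|y-y_P|$. Thus $|\vartheta|^{-1}$ is integrable, and $|\vartheta|^{1/2}I$ has a nonzero limit at $P$. Then $I$ is unbounded, contrary to (A3). So no derivative jumps, and the lemma follows.
\end{proof}

The main step toward Theorem \ref{thm1} is the following statement, which does not involve the centered wave.

\begin{thm}\label{thm2}
Let {\rm (A1)--(A3)} hold. Then $\Sigma$ is an analytic curve near $S$, and $\vp$ is real analytic in a full neighborhood of every point of $\arc{TP}\setminus\{P\}$ that is close enough to $P$.
\end{thm}

\section{Reformulated problem in a partial hodograph plane}\label{S3}

In this section we assume (A1)--(A3). By Lemma \ref{lem2.1}, $\vp$ is smooth in $\mathcal O$.

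\subsection{A partial hodograph transformation}

Put $t=-\vp$, and let $t_S<t_P$ be its values at $S$ and $P$. Let $\bn$ be the unit normal to the flow, oriented so that $\bn=(\vp_\tau\nu-\vp_\nu\tau)/q$ on $\Sigma$, and let $\pa^\perp=\bn\cdot\nabla$.

For $t_S<t\le t_P$, follow the equipotential curve of level $t$ from $\arc{TS}$ in the direction $\bn$. It enters $\Delta$ and stays away from $T$. Since $\nabla\vp\ne0$, it reaches the boundary of $\Delta$ again, and by (A1) it does so on $\arc{PS}$. It arrives from the region $M>1$, so (A3) gives $\pa^\perp M<0$ on the closed arc $\arc{PS}$. Therefore $(t,M)$ are coordinates near $\arc{PS}$. In these coordinates the sonic curve is the line $M=1$. Near $S$ the shock is a graph on which $M$ increases with $t$ at a positive rate, and the flow lies below this graph.

Take $\eps>0$ small, and then $t_0<t_S$ and $t_1>t_P$ close to $t_S$ and $t_P$. Let $\mathcal R$ be the union of the equipotential arcs, with $t_0\le t\le t_1$, that run from $\Sigma$ to the curve $M=1-\eps$. This is a compact curvilinear rectangle in $\mathcal O$, and $P$ is an interior point of it. Its side $t=t_0$ is subsonic, and $\pa^\perp M<0$ on $\mathcal R\cap\{M=1\}$. By (A2) and continuity, $\vp_\tau>0$ on $\mathcal R\cap\Sigma$ and $\vp<\vp_0$ in $\mathcal R\setminus\Sigma$.

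Every vector field with $Zt=1$ has the form $Z=-q^{-2}\nabla\vp+\varsigma q^{-1}\bn$ for a function $\varsigma$.

\begin{lem}\label{lem3.1}
There is a smooth field $Z$ of this form on $\mathcal R$, tangent to $\Sigma$ and to the side $M=1-\eps$, such that
\begin{align}\label{3.1}
(M^2-1)\varsigma^2<1\ \text{ in }\mathcal R,\qquad ZM>0\ \text{ on }\mathcal R\cap\{M=1\}.
\end{align}
\end{lem}

\begin{proof}
At each point the conditions on $\varsigma$ are convex. By a partition of unity it suffices to satisfy them locally. On $\Sigma$, tangency means $\varsigma=\vp_\nu/\vp_\tau$, that is, $Z=-\tau/\vp_\tau$. The first inequality is then equivalent to $\vp_\nu<c$, and the second holds at $S$ because $\pa_\tau M(S)<0$. So any smooth extension of this value works near $\Sigma$. Near the side $M=1-\eps$ take $Z=\pa_t$ in the coordinates $(t,M)$. Near a sonic point other than $S$ take $Z=\pa_t+\pa_M$. Elsewhere take $\varsigma=0$.
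\end{proof}

The orbits of $Z$ run from $t=t_0$ to $t=t_1$. Label them by a smooth function $\tilde r$ with $\pa^\perp\tilde r>0$, such that $\tilde r=0$ on $\Sigma$, $\tilde r=2$ on the opposite side, and $\tilde r<1$ on $\{M\ge1\}$. We next replace $\tilde r$ by an analytic function of $\bx$ and $\vp$. Since $\pa_\nu(\vp_0-\vp)>0$ on $\Sigma$, the quotient $\tilde r/(\vp_0-\vp)$ is smooth and positive on $\mathcal R$. Let $N(\bx)$ be a polynomial close to it in $C^1(\mathcal R)$, and define
\begin{align}\label{3.2}
t=-\vp,\qquad r=N(\bx)\big(\vp_0(\bx)-\vp\big).
\end{align}
Then $r$ is $C^1$-close to $\tilde r$ and vanishes on $\Sigma$. Hence \eqref{3.2} maps $\mathcal R\cap\{r\le1\}$ diffeomorphically onto
\[
Q=[t_0,t_1]\times[0,1],
\]
and the side $r=1$ is subsonic. The field $\pa_t$ at fixed $r$ is uniformly close to $Z$, so it also satisfies \eqref{3.1}. From now on $Z$ and $\varsigma$ refer to this field. Thus
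\begin{align}\label{3.3}
\nabla r=(\pa^\perp r)\big(\bn+\varsigma q^{-1}\nabla\vp\big).
\end{align}

It remains to choose the dependent variable. The vector $\mathbf m=(\vp_0-\vp)\nabla N+N\nabla\vp_0=\nabla r+N\nabla\vp$ is not parallel to $\nabla\vp$. Let $W(\bx)$ be a polynomial so close to $\vp$ in $C^1(\mathcal R)$ that $\mathbf m$ and $\nabla W$ are independent. Regard $\vp$ for a moment as a third independent variable. The polynomial map $(\bx,\vp)\mapsto(t,r,W(\bx))$ is injective on the graph of the solution, and its Jacobian there is $\pm\det(\mathbf m,\nabla W)\ne0$. It is therefore an analytic diffeomorphism near the graph. Define $\Phi$ by
\[
\Phi\big(t(\bx),r(\bx)\big)=W(\bx).
\]
Then $\bx$ is an analytic function of $(t,r,\Phi)$. Differentiation gives
\begin{align}\label{3.4}
J\nabla\vp=\Phi_r\mathbf m-\nabla W,\qquad J=\Phi_t+N\Phi_r,
\end{align}
and $J\ne0$ because $\mathbf m$ and $\nabla W$ are independent. So $\nabla\vp$ is an analytic function of $(t,r,\Phi,\Phi_t,\Phi_r)$, and
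\begin{align}\label{3.5}
J\,\frac{\pa(\nabla\vp)}{\pa\Phi_t}=\nabla t,\qquad J\,\frac{\pa(\nabla\vp)}{\pa\Phi_r}=\nabla r.
\end{align}

By \eqref{3.5}, the second order part of \eqref{2.1} becomes $J^{-1}(\fa^{tt}\Phi_{tt}+2\fa^{tr}\Phi_{tr}+\fa^{rr}\Phi_{rr})$, where $\fa^{tr}=\fa(\nabla t,\nabla r)$, and so on. From \eqref{2.1} and \eqref{3.3},
\[
\fa^{tt}=(c^2-q^2)q^2,\quad \fa^{tr}=(c^2-q^2)\nabla t\cdot\nabla r,\quad \fa^{rr}=c^2(\pa^\perp r)^2\big(1-(M^2-1)\varsigma^2\big)>0.
\]
We arrive at the equation
\begin{align}\label{3.6}
\Phi_{rr}=k\,(\Phi_{tt}+2b\,\Phi_{tr})+f,\qquad k=\frac{q^2(q^2-c^2)}{\fa^{rr}},\quad b=\frac{\nabla t\cdot\nabla r}{q^2},
\end{align}
where $k$, $b$ and $f$ are analytic functions of $(t,r,\Phi,\Phi_t,\Phi_r)$. Both terms containing $\pa_t$ in the principal part carry the factor $k$, which has the sign of $M-1$. This is the reason for using the potential as a coordinate.

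Below we regard the coefficients as functions of $(t,r)$ along the solution, so that $k_t$ is a total derivative. Put $h=1+kb^2$, which equals $(1-(M^2-1)\varsigma^2)^{-1}$. Then \eqref{3.1} yields
\begin{align}\label{3.7}
h>0\ \text{ in }Q,\qquad k<0\ \text{ on }\{t=t_0\}\cup\{r=1\},\qquad k_t>0\ \text{ on }\{k=0\}.
\end{align}

\subsection{The shock condition in the partial hodograph plane}

The shock is now the fixed line $r=0$. The remaining jump condition is
\[
\mathcal G:=(\rho\nabla\vp-\rho_0\nabla\vp_0)\cdot(\nabla\vp_0-\nabla\vp)=0.
\]
Put $u_*=\vp_{0\nu}-\vp_\nu>0$. On $\Sigma$ we have $\nabla\vp_0-\nabla\vp=u_*\nu$ and
\[
\rho\nabla\vp-\rho_0\nabla\vp_0=(\rho-\rho_0)\vp_\tau\tau,\qquad \rho-\rho_0=\rho u_*/\vp_{0\nu}.
\]
Hence the derivative of $\mathcal G$ with respect to $\nabla\vp$ in a direction $\xi$ is
\[
\frac{\rho u_*}{c^2}\Big(\fa(\nu,\xi)-\frac{c^2\vp_\tau}{\vp_{0\nu}}\,\xi\cdot\tau\Big).
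\]
In view of \eqref{3.5}, take $\xi=w_t\nabla t+w_r\nabla r$. Since $\nabla r=|\nabla r|\nu$, we have
\[
\fa(\nu,\xi)=\frac{\fa^{rr}}{|\nabla r|}(w_r-kb\,w_t),\qquad \xi\cdot\tau=-\vp_\tau w_t.
\]
By the implicit function theorem the shock condition takes the form
\begin{align}\label{3.8}
\Phi_r=G(t,\Phi,\Phi_t)\quad\text{on }r=0,
\end{align}
where $G$ is analytic and, along the solution,
\[
\beta:=\frac{\pa G}{\pa\Phi_t}=kb-\alpha,\qquad \alpha=\frac{c^2\vp_\tau^2|\nabla r|}{\vp_{0\nu}\,\fa^{rr}}.
\]
We claim that
\begin{align}\label{3.9}
\alpha>0\quad\text{and}\quad kh<\alpha^2\qquad\text{on }\{r=0,\ k\ge0\}.
\end{align}
The first inequality is clear. For the second, note that
\[
kh=\frac{(\fa^{tr})^2-\fa^{tt}\fa^{rr}}{(\fa^{rr})^2}=\frac{c^2(q^2-c^2)\vp_\tau^2|\nabla r|^2}{(\fa^{rr})^2}.
\]
So we must show that $c^2\vp_\tau^2-(\vp_\tau^2+\vp_\nu^2-c^2)\vp_{0\nu}^2>0$. This expression is affine in $\vp_\tau^2\in[0,c^2]$. Its values at the endpoints are $(c^2-\vp_\nu^2)\vp_{0\nu}^2>0$ and $c^4-\vp_\nu^2\vp_{0\nu}^2$. The latter is positive as well. Indeed, with $n=\rho/\rho_0=\vp_{0\nu}/\vp_\nu>1$, Bernoulli's law gives
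\[
\vp_\nu\vp_{0\nu}\Big(n-\frac1n\Big)=\vp_{0\nu}^2-\vp_\nu^2=2\int_{\rho_0}^{\rho}\varrho^{\gamma-2}\,{\rm d}\varrho\le2c^2\ln n<c^2\Big(n-\frac1n\Big).
\]
This proves \eqref{3.9}. The condition $kh\ne\alpha^2$ means that waves are reflected at the stem with a nonzero coefficient.

\section{The analyticity theorem in the hodograph plane}\label{S4}

\begin{thm}\label{thm3}
Let $\Phi$ be a smooth solution of \eqref{3.6} and \eqref{3.8} in a neighborhood of $Q$ in $\{r\ge0\}$. Assume that $k,b,f,G$ are analytic near the values taken by their arguments, and that \eqref{3.7} and \eqref{3.9} hold with $h=1+kb^2$ and $\alpha=kb-\beta$. Then $\Phi(\cdot,r)$ and $\Phi_r(\cdot,r)$ are analytic on $(t_0,t_1)$ for every $r\in[0,1]$. Moreover, $\Phi$ is analytic near every interior point of $Q$ at which $k>0$.
\end{thm}

\subsection{Weighted norms}

An increasing affine change of $t$ preserves the hypotheses, so we take $Q=[0,1]^2$. In this section $D=\pa_t$, $\nabla=(\pa_t,\pa_r)$, and $\|\cdot\|$ is the norm of $L^2(Q)$. Put
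\[
U=(t,\Phi,\Phi_t),\qquad V=(t,r,\Phi,\Phi_t,\Phi_r,\Phi_{tt},\Phi_{tr}),\qquad \widetilde V=(V,\Phi_{rr}).
\]
The problem reads $\Phi_{rr}=F(V)$ in $Q$ and $\Phi_r=G(U)$ on $r=0$, with $F$ and $G$ analytic. For constants $\lambda\ge2$ and $0<\delta<1$, to be chosen in this order, and an integer $m\ge10$, define
\begin{align}\label{4.1}
\chi=\delta(1-t)^\lambda,\qquad d=\chi^{2m-10},\qquad \Lambda=-\frac{d'}{d}=\frac{2\lambda(m-5)}{1-t}\ge m\lambda.
\end{align}
We use the weighted norms
\[
\|w\|_m=\|\chi^{m-5}w\|,\qquad |w|_m=\|\chi^{m-5}w\|_{L^2(\{r=0\})}.
\]
The weight vanishes on the side $t=1$, where nothing is known about the solution. Our aim is the estimate
\begin{align}\label{4.2}
\big\|\chi^{(j-4)_+}D^j\widetilde V\big\|\le C_0\,\frac{j!}{(j+1)^4}
\end{align}
for all $j\ge0$. Fix $C_0$ so that it holds for $j\le4$. The letters $C$ and $c_i$ denote positive constants that may depend on the solution, but not on $m$ or $\delta$.

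We use one classical result \cite[\S6.7]{Morrey}. A smooth solution of an analytic second order elliptic equation is analytic in the interior, and also up to a flat boundary on which it satisfies an analytic oblique derivative condition. Equation \eqref{3.6} is elliptic where $k<0$. Hence, for every compact set $\mathcal K\subset Q\cap\{k<0\}$,
\begin{align}\label{4.3}
|D^m\Phi|+|\nabla D^m\Phi|\le C^{m+1}m!\qquad\text{on }\mathcal K .
\end{align}

\subsection{The proof of Theorem \ref{thm3}}

The proof has five steps. We choose multipliers in Step 1 and derive a linear inequality in Step 2. Step 3 estimates the nonlinear terms, Step 4 proves \eqref{4.2} by induction, and Step 5 deduces analyticity.

\medskip
\noindent{\bf Step 1 (The multipliers).} For a function $w$ put
\[
Lw=k(w_{tt}+2bw_{tr})-w_{rr},\qquad p=w_t+bw_r,\qquad g=kp^2-hw_r^2.
\]
Thus $g$ is the quadratic form of $L$ evaluated at $\nabla w$. We claim that there is a smooth function $\mu$ on $Q$ with
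\begin{align}\label{4.4}
k\mu^2<h\ \text{ in }Q,\qquad \Theta:=\frac{b+\mu}{2}(\beta^2+k)-\alpha>0\ \text{ on }\{r=0,\ k\ge0\}.
\end{align}
These conditions are open and convex in $\mu$, so it suffices to satisfy them at each point. Away from $\{r=0,\ k\ge0\}$ take $\mu=0$. At a point with $r=0$ and $k=0$ we have $\beta=-\alpha\ne0$, and any large $\mu$ works. At a point with $r=0$ and $k>0$, consider first $\mu=\sqrt{h/k}$. Then $b+\mu>0$, $(b+\mu)^{-1}=\sqrt{kh}-kb$ and $k(b+\mu)-2kb=(b+\mu)^{-1}$. Using $-\alpha=\beta-kb$, we get
\[
\Theta=\frac{b+\mu}{2}\Big(\beta+\frac1{b+\mu}\Big)^2=\frac{b+\mu}{2}\big(\sqrt{kh}-\alpha\big)^2>0
\]
by \eqref{3.9}. A slightly smaller $\mu$ satisfies both conditions, and the claim follows.

By compactness there is $\eps_0>0$ such that $\Theta\ge\eps_0$ on $\{r=0,\ k\ge-\eps_0\}$. Put
\[
\mathcal K=Q\cap\big(\{t=0\}\cup\{r=1\}\cup\{r=0,\ k\le-\eps_0\}\big).
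\]
Then \eqref{4.3} holds on $\mathcal K$. Next define
\[
Xw=p+\mu w_r,\qquad \kappa=1-\frac{k\mu^2}{2h}-\eps_1k,
\]
where $\eps_1>0$ is so small that $\kappa\ge\frac12$ in $Q$. This is possible by \eqref{4.4}. Then
\begin{align}\label{4.5}
\mathcal E:=kp\,Xw-\kappa g&=\Big(\frac{\mu^2}{2h}+\eps_1\Big)(kp)^2+\mu\,kp\,w_r+\kappa hw_r^2\nonumber\\
&\ge\eps_1(kp)^2+\frac{(\mu kp+hw_r)^2}{2h}\ge c_0(k^2p^2+w_r^2).
\end{align}
This inequality holds on both sides of the sonic curve.

\medskip
\noindent{\bf Step 2 (The weighted energy inequality).}

\begin{lem}\label{lem4.1}
There are $\lambda\ge2$ and $m_*\ge24$ with the following property. Let $m\ge m_*$, let $w$ be smooth on $Q$, and put
\[
R=Lw+m\big(k_tw_t+2(kb)_tw_r\big),\qquad R_b=w_r-\beta w_t,\qquad E=\int_{\mathcal K}d\,\big(|\nabla w|^2+\Lambda^2w^2\big).
\]
Then
\begin{align}\label{4.6}
m\|\nabla w\|_m^2\le C\Big(\frac1m\|R\|_m^2+\frac1m\|\Lambda^2w\|_m^2+|R_b|_m^2+|\Lambda w|_m^2+E\Big).
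\end{align}
\end{lem}

\begin{proof}
A direct computation gives $Lw\cdot Xw=\pa_tY_1-\pa_rY_2+O(|\nabla w|^2)$, where
\[
Y_1=kp\,Xw-\frac g2,\qquad Y_2=w_tw_r-kb\,w_t^2+\frac{b+\mu}{2}(w_r^2+kw_t^2).
\]
Multiply $R$ by $d\,\{Xw+(\kappa-\frac12)\Lambda w\}$ and integrate over $Q$. There is no contribution from $t=1$. The first multiplier produces $\Lambda dY_1$ in the interior and $dY_2$ on $r=0$. The second produces $-(\kappa-\frac12)\Lambda dg$ in the interior. The two interior terms add up to $\Lambda d\,\mathcal E$. Since $|(\Lambda d)'|\le2\Lambda^2d$ and $m\le\Lambda$, we obtain
\begin{align}\label{4.7}
&\int_Qd\,\big\{\Lambda\mathcal E+m(k_tw_t+2(kb)_tw_r)Xw\big\}+\int_{r=0}d\,Y_2\nonumber\\
&\qquad\le C\int_Qd\,\big\{|\nabla w|^2+\Lambda^2|w||\nabla w|+|R|(|\nabla w|+\Lambda|w|)\big\}+C\int_{r=0}d\,\Lambda|w||\nabla w|+CE,
\end{align}
with $C$ independent of $\lambda$.

By \eqref{4.5} and $w_t=p-bw_r$, the first expression in braces is at least
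\[
m\big\{(k_t+c_0\lambda k^2)p^2+c_0\lambda w_r^2-C|w_r|(|p|+|w_r|)\big\}.
\]
Since $k_t>0$ on $\{k=0\}$, there is $c_1>0$ such that $k_t+c_0\lambda k^2\ge c_1$ in $Q$ for all large $\lambda$. We now fix $\lambda$ so large that the last display is at least $c_2m|\nabla w|^2$.

On $\{r=0,\ k\ge-\eps_0\}$ we substitute $w_r=\beta w_t+R_b$ and find
\[
Y_2\ge\Theta w_t^2-C|R_b|(|w_t|+|R_b|)\ge c_3|\nabla w|^2-CR_b^2.
\]
The boundary integrals over the rest of $r=0$ are bounded by $CE$. We take $m_*$ large to absorb the term $|\nabla w|^2$ on the right of \eqref{4.7}. Young's inequality and $m\Lambda^2\le\Lambda^4/m$ then give \eqref{4.6}.
\end{proof}

\noindent{\bf Step 3 (The nonlinear terms).} The formula of Fa\`a di Bruno gives
\begin{align}\label{4.8}
D^mF(V)=F'(V)D^mV+m\,D\big(F'(V)\big)D^{m-1}V+\mathcal N_m,
\end{align}
where
\[
\mathcal N_m=\sum_{l=2}^m\frac{m!}{l!}\sum_{\substack{j_1+\dots+j_l=m\\ 1\le j_i\le m-2}}F^{(l)}(V)\Big[\frac{D^{j_1}V}{j_1!},\dots,\frac{D^{j_l}V}{j_l!}\Big].
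\]
Define $\mathcal N_m^b$ on $r=0$ in the same way, with $G(U)$ in place of $F(V)$.

\begin{lem}\label{lem4.2}
There is $\delta_0>0$, independent of $m$, such that the following holds. If $\delta\le\delta_0$, $m\ge23$, and \eqref{4.2} holds for $j\le m-2$, then
\begin{align}\label{4.9}
\|\mathcal N_m\|_m\le C\delta^{2/3}\,m!\,m^{-4},\qquad |\mathcal N_m^b|_m\le C\delta^{2/3}\,m!\,m^{-9/2}.
\end{align}
\end{lem}

\begin{proof}
Apply the inequality $\|v\|_{L^\infty}\le C(\|v\|+\|v_t\|+\|v_r\|+\|v_{tr}\|)$ to $v=\chi^{(j-2)_+}D^jV$. For $j\ge1$, each nonzero component of $D^jV_r$ is a component of $D^j\widetilde V$ or of $D^{j+1}\widetilde V$. Also $|D\chi^{(j-2)_+}|\le Cj\chi^{(j-3)_+}$. Hence \eqref{4.2} implies
\begin{align}\label{4.10}
\big\|\chi^{(j-2)_+}D^jV\big\|_{L^\infty}\le C\frac{j!}{(j+1)^2},\qquad 1\le j\le m-4.
\end{align}
For $j\ge2$ we have $|D^jU|\le|D^{j-1}V|$ and $|D^jU_r|\le|D^jV|$. The trace inequality
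\begin{align}\label{4.11}
v(t,0)^2\le\int_0^1\big(v^2+2|v||v_r|\big)(t,r)\,{\rm d}r
\end{align}
and \eqref{4.2} therefore give
\begin{align}\label{4.12}
\big\|\chi^{(j-4)_+}D^jU\big\|_{L^2(\{r=0\})}\le C\frac{j!}{(j+1)^{9/2}},\qquad 1\le j\le m-2,
\end{align}
the case $j=1$ being trivial.

By analyticity, $|F^{(l)}(V)|\le C^{l+1}l!$. At the cost of a factor $l$ we may assume that $j_1$ is the largest index in each term of $\mathcal N_m$. Then $j_1\ge m/l$, and $j_i\le m/2\le m-4$ for $i\ge2$. We estimate the first factor by \eqref{4.2} and the others by \eqref{4.10}. The power of $\chi$ that is left over is
\[
m-5-(j_1-4)_+-\sum_{i\ge2}(j_i-2)_+=\min\{j_1,4\}+\sum_{i\ge2}\min\{j_i,2\}-5 .
\]
This number is at least $l/3$. Indeed, if $j_1\ge4$, it equals $1$ for $l=2$, because then $j_2\ge2$, and it is at least $l-2$ for $l\ge3$. If $j_1\le3$, then $l\ge8$ and the number is at least $l-5$. Since $\chi\le\delta<1$, we obtain
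\[
\|\mathcal N_m\|_m\le m!\sum_{l\ge2}C^{l}\,l\,\delta^{l/3}\Big(\frac lm\Big)^4\Big(\sum_{j\ge1}\frac1{(j+1)^2}\Big)^{l-1}\le C\delta^{2/3}m!\,m^{-4}
\]
for small $\delta$. The same argument, with \eqref{4.12} for the first factor, bounds $\mathcal N_m^b$.
\end{proof}

\noindent{\bf Step 4 (The induction).} Let $m\ge m_*$, and assume \eqref{4.2} for $j\le m-2$. We prove it for $j=m-1$. Put $w=D^m\Phi$. Then
\[
D^{m-1}V=(0,0,D^{m-1}\Phi,w,D^{m-1}\Phi_r,w_t,w_r),
\]
and the third, fourth and fifth entries are components of $D^{m-2}V$. The derivatives of $F$ with respect to $\Phi_{tt}$ and $\Phi_{tr}$ are $k$ and $2kb$. Hence \eqref{4.8} and its analogue for $G$ show that the functions in Lemma \ref{lem4.1} satisfy
\[
|R|\le C\big(|\nabla w|+m|D^{m-2}V|\big)+|\mathcal N_m|,\qquad |R_b|\le Cm|D^{m-1}U|+|\mathcal N_m^b|.
\]
We also have $|w|\le|D^{m-1}U|\le|D^{m-2}V|$ and $|D^{m-1}U_r|\le|\nabla w|+|D^{m-2}V|$. So \eqref{4.11} gives, for every $\eps>0$,
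\[
|\Lambda D^{m-1}U|_m^2\le\eps m\|\nabla w\|_m^2+\frac{C_\eps}{m}\|\Lambda^2D^{m-2}V\|_m^2.
\]
Insert these bounds into \eqref{4.6}, take $\eps$ small, and enlarge $m_*$ independently of $\delta$. We get
\begin{align}\label{4.13}
m\|\nabla w\|_m^2\le C\Big(\frac1m\|\Lambda^2D^{m-2}V\|_m^2+\frac1m\|\mathcal N_m\|_m^2+|\mathcal N_m^b|_m^2+E\Big).
\end{align}

Since $\lambda\ge2$, we have $\Lambda^2\chi\le C\delta m^2$. The induction hypothesis thus gives
\[
\|\Lambda^2D^{m-2}V\|_m\le C\delta\,m!\,m^{-4}.
\]
By \eqref{4.3}, $E^{1/2}\le C^m\delta^{m-5}m!$. As $m\ge24$, this is at most $\delta\,m!\,m^{-5}$ when $\delta$ is small, uniformly in $m$. Together with \eqref{4.9}, inequality \eqref{4.13} becomes
\[
\|\nabla w\|_m\le C\delta^{2/3}(m-1)!\,m^{-4}.
\]
The other components of $D^{m-1}V$ are bounded by $|D^{m-2}V|$, and
\[
\|D^{m-2}V\|_m\le C\delta\,(m-2)!\,m^{-4}.
\]
Finally, \eqref{4.8} with $m-1$ in place of $m$ gives
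\[
|D^{m-1}\Phi_{rr}|\le C|D^{m-1}V|+Cm|D^{m-2}V|+|\mathcal N_{m-1}|,
\]
and Lemma \ref{lem4.2} applies to the last term. Altogether,
\[
\big\|\chi^{m-5}D^{m-1}\widetilde V\big\|\le C\delta^{2/3}\,\frac{(m-1)!}{m^4}.
\]
We now fix $\delta$ so small that the preceding requirements hold, that $C\delta^{2/3}\le C_0$, and that \eqref{4.2} holds for $5\le j\le m_*$. The last requirement can be met because $\Phi$ is smooth and $\chi\le\delta$. By induction, \eqref{4.2} holds for all $j$.

\medskip
\noindent{\bf Step 5 (Analyticity).} Estimate \eqref{4.10} now holds for all $j\ge1$. Thus
\[
|D^j\Phi|+|D^j\Phi_r|\le C\,j!\,\chi^{-j}\qquad\text{for }t<1,
\]
which proves the first assertion of the theorem.

Let $(\bar t,\bar r)$ be an interior point with $k>0$. The line $r=\bar r$ is noncharacteristic, and the Cauchy data of $\Phi$ on it are analytic. The Cauchy--Kovalevskaya theorem gives an analytic solution of \eqref{3.6} near $(\bar t,\bar r)$ with these data. Its difference from $\Phi$ solves a linear homogeneous equation in two variables with smooth coefficients and zero Cauchy data. This equation is strictly hyperbolic near the point, since $kh>0$. Hence the difference vanishes near the point, and Theorem \ref{thm3} is proved. \qed

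\section{Nonexistence in the original $(x,y)$ plane}\label{S5}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Section \ref{S3}, the function $\Phi$ satisfies the hypotheses of Theorem \ref{thm3}. Recall that $\bx$ is an analytic function of $(t,r,\Phi)$. Since $\Phi(\cdot,0)$ is analytic, so is the curve $\Sigma$ near $S$. The points of $\arc{TP}\setminus\{P\}$ close to $P$ correspond to interior points of $Q$ with $k>0$. Near such a point, $(t,r)\mapsto\bx$ is an analytic diffeomorphism, and so $\vp=-t$ is analytic in $\bx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that (A1)--(A4) hold. By Theorem \ref{thm2}, the flow is analytic near some interior point $P_0$ of $\arc{TP}$. The $C^-$ characteristic through $P_0$ is then an analytic curve near $P_0$. Parametrize it by arc length $a$, with $a=0$ at $P_0$ and $a<0$ inside $\Delta$. The state $z(a,0)$ on it extends holomorphically to a disc around $a=0$.

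By (A4), the states on the arc from $P_0$ to $T$ form a curve of finite length in $\mathbb R^5$, whose closure is a compact set of supersonic states. Parametrize this curve by its arc length as $z(0,s)$, $0\le s\le s_T$. It is smooth for $s<s_T$, and $|z_s(0,s)|=1$.

The $C^+$ characteristic through $\bx(a,0)$ and the $C^-$ characteristic through $\bx(0,s)$ define the characteristic net of the flow. Wherever the net exists, the state at the intersection solves \eqref{2.3} with the data $z(a,0)$ and $z(0,s)$.

\medskip
\noindent{\bf Step 1 (A solution holomorphic in $a$).} We solve this Goursat problem for complex $|a|<\eps$ and $0\le s<s_T$. For $\xi=z_a$ and $\eta=z_s$ it reads
\begin{align*}
\xi(a,s)&=z_a(a,0)+\int_0^s\mathcal B(z)[\xi,\eta](a,s')\,{\rm d}s',\\
\eta(a,s)&=z_s(0,s)+\int_0^a\mathcal B(z)[\xi,\eta](a',s)\,{\rm d}a',\qquad z(a,s)=z(0,s)+\int_0^a\xi(a',s)\,{\rm d}a'.
\end{align*}
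The coefficient $\mathcal B$ is holomorphic, bounded and Lipschitz in a complex neighborhood of the curve $z(0,\cdot)$. Let $K_1$ bound $|z_a(a,0)|$ on a fixed disc. Consider the continuous pairs $(\xi,\eta)$ that are holomorphic in $a$ and satisfy $|\xi|\le2K_1e^{ns}$ and $|\eta|\le2$. They form a complete space under the weighted metric
\[
\sup e^{-ns}|\xi-\tilde\xi|+\sup|\eta-\tilde\eta|.
\]
If $\eps e^{ns_T}$ is small, then $z$ stays in the above neighborhood. The first integral is then at most $Cn^{-1}e^{ns}$, and the second at most $C\eps e^{ns_T}$. Their Lipschitz constants in this metric are at most $C/n$ and $C\eps e^{ns_T}$. Taking first $n$ large and then $\eps$ small, we obtain a contraction of the space into itself.

The fixed point gives a solution $z$ of \eqref{2.3} with $z_a$ and $z_s$ bounded. Both $z$ and $z_a$ extend continuously to $s=s_T$, and they remain holomorphic in $a$ there. The solution is real for real $a$. By uniqueness for the Goursat problem, it agrees with the flow on every rectangle with a corner at $(0,0)$ on which the net exists.

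\medskip
\noindent{\bf Step 2 (The extended wave is centered).} For small $a\ge0$ the net exists for all $s<s_T$. On compact ranges of $s$ this follows from the smoothness of the flow, and near $T$ it follows from (A4). The $C^-$ arcs shrink to $T$, so $\bx(a,s_T)=T$ for small $a\ge0$. The identity theorem yields
\begin{align}\label{5.1}
\bx(a,s_T)=T,\qquad \bx_a(a,s_T)=0\qquad\text{for all }|a|<\eps.
\end{align}

From now on $a$ is real. By \eqref{2.4}, $|\bx_{as}|\le C(|\bx_a|+|\bx_s|)$. Put
\[
H(s)=\sup_{|a|<\eps}|\bx_a(a,s)|,\qquad \ell(s)=\int_s^{s_T}|\bx_s(0,s')|\,{\rm d}s'.
\]
Thus $\ell(s)$ is the length of the last ray between $T$ and $\bx(0,s)$. Gronwall's inequality in $a$ gives $|\bx_s(a,s)|\le C(|\bx_s(0,s)|+H(s))$. Integrating $\bx_{as}$ from $s_T$ and using \eqref{5.1}, we find
\[
H(s)\le C\ell(s)+C\int_s^{s_T}H(s')\,{\rm d}s'.
\]
Hence $H\le C\ell$, and
\begin{align}\label{5.2}
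|\bx(a,s)-\bx(0,s)|\le C|a|\,\ell(s).
\end{align}

\noindent{\bf Step 3 (The contradiction).} The arcs $\arc{TP}$ and $\arc{TS}$ meet at a positive angle, and $P_0\ne P$. So the distance from $\bx(0,s)$ to $\arc{TS}\cup\arc{PS}$ is at least $c_4\ell(s)$ for some $c_4>0$. By \eqref{5.2} we can fix $a_1<0$ such that
\begin{align}\label{5.3}
\bx(a,s)\notin\arc{TS}\cup\arc{PS}\qquad\text{for }a_1\le a\le0,\quad 0\le s<s_T .
\end{align}

The net of the flow exists on $[a_1,0]\times[0,s^*)$ for small $s^*>0$. Suppose that it does so for some $s^*<s_T$. Distinct $C^+$ characteristics do not meet, so the curves of the net cannot leave $\Delta$ through $\arc{TP}$. By \eqref{5.3}, the net therefore stays in a compact subset of $\Delta\setminus(\arc{TS}\cup\arc{PS})$. There the two characteristic fields are smooth and transversal, so the net extends beyond $s^*$. It thus exists for all $s<s_T$.

Consequently $s\mapsto\bx(a_1,s)$ is a $C^+$ characteristic of the flow in the interior of $\Delta$. By \eqref{5.1} it issues from $T$. This contradicts (A4), and Theorem \ref{thm1} is proved.
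\end{proof}

\appendix
\section{The transonic small disturbance equations}\label{SA}

The model used in \cite{TH,HT,Hun} is
\begin{align}\label{A.1}
(\vp_x-\sigma x)\vp_{xx}-\sigma y\,\vp_{xy}+\vp_{yy}=0.
\end{align}
With $(u,v)=\nabla\vp$, the case $\sigma=0$ is the steady system $(u^2/2)_x+v_y=0$, $u_y=v_x$. The case $\sigma=1$ is the self-similar form of the unsteady equation. Put
\[
t=x+\frac{\sigma y^2}{4},\qquad K=\sigma t-\vp_x.
\]
In the variables $(t,y)$, which we use from now on, \eqref{A.1} becomes
\begin{align}\label{A.2}
\vp_{yy}-K\vp_{tt}+\frac\sigma2\vp_t=0.
\end{align}
The flow is supersonic for $K>0$, and it is directed toward decreasing $t$. The upstream potential $\vp_0$ is affine in the original variables $(x,y)$, and $K_0$ denotes the corresponding value of $K$. On a shock $t=\Gamma(y)$, whose downstream side is $t<\Gamma(y)$, we require
\begin{align}\label{A.3}
\vp=\vp_0,\qquad [\vp_y]^2=\frac{K+K_0}{2}\,[\vp_t]^2,\qquad K<K_0.
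\end{align}
These conditions imply $\Gamma'^2=(K+K_0)/2>K$.

We adapt Definition \ref{def1} as follows. Replace \eqref{1.2} by \eqref{A.3}, $M-1$ by $K$, and $\pa^\perp$ by $\pa_y$. In (A1), require that $t$ decrease along the three arcs. In (A2), drop the inequalities for $\vp_\tau$.

\begin{thm}\label{thmA}
For $\sigma\in\{0,1\}$, equation \eqref{A.1} has no regular shock-free patch.
\end{thm}

\begin{proof}
Lemma \ref{lem2.1} holds for \eqref{A.2} with the same proof, where now $A_1=0$ and $\vartheta^2=K$. On $\arc{TS}\setminus\{T\}$ we have $\Gamma'^2>K\ge0$. After a reflection in $y$ we may assume that $\Gamma'>0$.

We repeat Section \ref{S3} with the lines $t=\text{const}$ in place of the equipotential curves, and with the coordinates $(t,K)$ near the sonic curve. For $Z=\pa_t+\varsigma\pa_y$, conditions \eqref{3.1} become $K\varsigma^2<1$, and $ZK>0$ on $\{K=0\}$. The shock value $\varsigma=1/\Gamma'$ satisfies them, so Lemma \ref{lem3.1} carries over. Define $r=N(t,y)(\vp_0-\vp)$ as before, and take $\Phi(t,r)=y$ as the unknown. The map $(t,y,\vp)\mapsto(t,r,y)$ is an analytic diffeomorphism where $N>0$, and \eqref{3.5} holds with $J=N\Phi_r\ne0$. We obtain \eqref{3.6} and \eqref{3.7} with
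\[
\fa^{rr}=r_y^2(1-K\varsigma^2),\qquad k=\frac{K}{\fa^{rr}},\qquad b=-\varsigma r_y,\qquad h=\frac{r_y^2}{\fa^{rr}}.
\]

Differentiate the second condition in \eqref{A.3} with respect to $(\vp_t,\vp_y)$ in the direction $(\xi_1,\xi_2)$. Since $[\vp_y]=-\Gamma'[\vp_t]$ and $[\vp_t]=2(\Gamma'^2-K)$, the result is a nonzero multiple of $(\Gamma'^2+K)\xi_1+2\Gamma'\xi_2$. Substituting $\xi_1=w_t-r_yw_r/\Gamma'$ and $\xi_2=r_yw_r$, we get \eqref{3.8} with
\[
\beta=-\frac{\Gamma'(\Gamma'^2+K)}{r_y(\Gamma'^2-K)},\qquad \alpha=kb-\beta=\frac{\Gamma'r_y}{\fa^{rr}}>0,\qquad \frac{kh}{\alpha^2}=\frac{K}{\Gamma'^2}<1.
\]
Thus \eqref{3.9} holds, and Theorem \ref{thm3} shows that the flow is analytic near an interior point of $\arc{TP}$.

In the original variables, \eqref{A.1} is equivalent to $\be_\mp\cdot(\be_\pm\cdot\nabla)\nabla\vp=0$, with $\be_\pm=(-\sigma y/2\pm\sqrt K,\,1)$. So \eqref{2.2}--\eqref{2.4} hold with $\psi=\vp$, after naming the families so that $\arc{TP}$ is a $C^+$ characteristic. The argument of Section \ref{S5} now applies without change.
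\end{proof}

\begin{rem}
Conditions {\rm (A1)--(A3)} alone are consistent. Take $\sigma=0$ and an analytic shock with $\Gamma'>0$, along which $K$ passes through zero at $S$ with $ZK>0$. The Cauchy--Kovalevskaya theorem gives an analytic flow behind it. Differentiating \eqref{A.3} along the shock and using \eqref{A.2}, we find $3K_y=-\Gamma'K_t$ at $S$. Hence $K_t>0$ and $K_y<0$ there. The characteristic that leaves a nearby supersonic point of the shock in the flow direction cuts off a triangle satisfying {\rm (A1)--(A3)}. The obstruction in our theorems therefore comes from joining such a flow to a centered wave.
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{AM} S. Alinhac and G. M\'etivier, Propagation de l'analyticit\'e des solutions de syst\`emes hyperboliques non-lin\'eaires, Invent. Math. 75 (1984), 189--204.

\bibitem{Bers} L. Bers, Mathematical Aspects of Subsonic and Transonic Gas Dynamics, Wiley, New York, 1958.

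\bibitem{CF} G.-Q. Chen and M. Feldman, The Mathematics of Shock Reflection-Diffraction and von Neumann's Conjectures, Princeton University Press, 2018.

\bibitem{CFGX} G.-Q. Chen, M. Feldman, X. Gao and W. Xiang, Geometric structures of pseudo-sonic curves in self-similar solutions of the Euler equations for potential flow, arXiv:2606.21793.

\bibitem{CDY} J. Chen, X. Deng and X. You, Local stability of direct Mach configurations, arXiv:2609.35365.

\bibitem{ChenS} S. Chen, Mach configuration in pseudo-stationary compressible flow, J. Amer. Math. Soc. 21 (2008), 63--100.

\bibitem{Chong} E. A. Chong, Ph.D. thesis, University of California, Davis, 2014.

\bibitem{Gud} K. G. Guderley, Considerations on the structure of mixed subsonic-supersonic flow patterns, Air Materiel Command technical report, 1947; The Theory of Transonic Flow, Pergamon, Oxford, 1962.

\bibitem{Hew} J. K. J. Hew, Finite-strength sensitivity and Euler--UTSD correspondence for Guderley--Mach reflection, arXiv:2608.15704.

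\bibitem{HL} Y. Hu and J. Li, Sonic-supersonic solutions for the two-dimensional steady full Euler equations, Arch. Ration. Mech. Anal. 235 (2020), 1819--1871.

\bibitem{Hun} J. K. Hunter, Can the flow behind weak Mach reflections be shock-free?, lecture at ICERM, Advances and Challenges in Hyperbolic Conservation Laws, May 18, 2021.

\bibitem{HB} J. K. Hunter and M. Brio, Weak shock reflection, J. Fluid Mech. 410 (2000), 235--261.

\bibitem{HT} J. K. Hunter and A. M. Tesdall, Transonic solutions for the Mach reflection of weak shocks, in IUTAM Symposium Transsonicum IV, Kluwer, 2003.

\bibitem{Kato} K. Kato, New idea for proof of analyticity of solutions to analytic nonlinear elliptic equations, SUT J. Math. 32 (1996), 157--161.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

\bibitem{Kuz} A. G. Kuz'min, Boundary Value Problems for Transonic Flow, Wiley, 2002.

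\bibitem{LS} G. Lai and W. Sheng, Centered wave bubbles with sonic boundary of pseudosteady Guderley Mach reflection configurations in gas dynamics, J. Math. Pures Appl. 104 (2015), 179--206.

\bibitem{LL} L. D. Landau and E. M. Lifshitz, Fluid Mechanics, 2nd ed., Pergamon, Oxford, 1987.

\bibitem{Lewy} H. Lewy, \"Uber das Anfangswertproblem einer hyperbolischen nichtlinearen partiellen Differentialgleichung zweiter Ordnung mit zwei unabh\"angigen Ver\"anderlichen, Math. Ann. 98 (1928), 179--191.

\bibitem{Mor} C. S. Morawetz, On the non-existence of continuous transonic flows past profiles I--III, Comm. Pure Appl. Math. 9 (1956), 45--68; 10 (1957), 107--131; 11 (1958), 129--144.

\bibitem{Morrey} C. B. Morrey, Multiple Integrals in the Calculus of Variations, Springer, Berlin, 1966.

\bibitem{vN} J. von Neumann, Oblique reflection of shocks (1943), in Collected Works, Vol. 6, Pergamon, 1963.

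\bibitem{SA} B. W. Skews and J. T. Ashworth, The physical nature of weak shock wave reflection, J. Fluid Mech. 542 (2005), 105--114.

\bibitem{TH} A. M. Tesdall and J. K. Hunter, Self-similar solutions for weak shock reflection, SIAM J. Appl. Math. 63 (2002), 42--61.

\bibitem{TSK} A. M. Tesdall, R. Sanders and B. L. Keyfitz, Self-similar solutions for the triple point paradox in gasdynamics, SIAM J. Appl. Math. 68 (2008), 1360--1377.

\bibitem{TSP} A. M. Tesdall, R. Sanders and N. Popivanov, Further results on Guderley Mach reflection and the triple point paradox, J. Sci. Comput. 64 (2015), 721--744.

\bibitem{VEB} E. I. Vasilev, T. Elperin and G. Ben-Dor, Analytical reconsideration of the von Neumann paradox in the reflection of a shock wave over a wedge, Phys. Fluids 20 (2008), 046101.

\bibitem{VK} E. I. Vasil'ev and A. N. Kraiko, Numerical simulation of weak shock diffraction over a wedge under the von Neumann paradox conditions, Comput. Math. Math. Phys. 39 (1999), 1335--1345.

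\bibitem{ZZ} T. Zhang and Y. Zheng, Sonic-supersonic solutions for the steady Euler equations, Indiana Univ. Math. J. 63 (2014), 1785--1817.

\end{thebibliography}

\end{document}
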